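\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bids}{\mathbf{b}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Rev}{\mathit{Rev}}

\title{A short proof that generalized second price auctions\\ have price of anarchy at most 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equilibria of the Generalized Second Price (GSP) auction need not be efficient. Caragiannis et al.\ (JET, 2015) bounded the loss: if advertisers do not overbid, the Bayes-Nash price of anarchy is at most $2.927$, even when valuations and quality factors are arbitrarily correlated. Their proof rests on a numerically optimized distribution of deviating bids.

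We give a one-page proof of their theorem, with $2.927$ replaced by $2$. The only deviation we use is a bid drawn uniformly between zero and the advertiser's valuation, and the only tool is the Cauchy--Schwarz inequality. The same argument covers asymmetric information, no-regret learning, and the presence of irrational players.
\end{abstract}

\section{Introduction}

Search engines sell advertising slots through the Generalized Second Price (GSP) auction. Each bid is scaled by a quality factor, the slots are handed out in the order of the scaled bids, and each advertiser is charged according to the scaled bid just below hers. An advertiser chooses her bid without knowing the quality factors or the valuations of her competitors, and she may gain by shading it. The slots can therefore end up in the wrong hands. \emph{How much welfare can be lost in this way?}

\paragraph{The price of anarchy with uncertainty.}
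The main theorem of Caragiannis, Kaklamanis, Kanellopoulos, Kyropoulou, Lucier, Paes Leme, and Tardos \cite{CKKKLPT} says that every Bayes-Nash equilibrium without overbidding attains a $1/2.927$ fraction of the optimal expected welfare. Their proof credits each player with what she could earn by competing for her slot in the efficient allocation. The bids she has to beat are then charged to the revenue. The obstacle is the highest bid, which nobody pays. To deal with it, they treat the top slot separately and construct a piecewise density, with three tuned parameters, that satisfies three integral inequalities.

\paragraph{One more deviator.}
We avoid this construction by counting one more player. By linearity, it is enough to study an auction with $k$ identical slots. There the revenue covers the bids to be beaten by $k-1$ of the $k$ players who ought to win. The shortfall is made up by the player who actually holds the $k$th slot, whether or not she ought to win. We may now have $k+1$ deviators instead of $k$, but this costs nothing: under second pricing, a uniformly random bidder pays on average at most $k/(k+1)$ times her mean bid.

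\subsection{Our results}
\begin{itemize}
\item The Bayes-Nash price of anarchy of GSP is at most $2$ (Theorem~\ref{thm:main}). The hypotheses are those of \cite[Theorem~3.1]{CKKKLPT}, so that theorem follows. The proof, in Section~\ref{sec:main}, is complete and relies on no earlier result about auctions.
\item The bound of $2$ also holds for coarse correlated equilibria and learning outcomes (Section~\ref{sec:learning}). The bounds of \cite{CKKKLPT} for these are $2.310$ under full information and $2.927$ under uncertainty.
\item The guarantee extends to approximate equilibria and to auctions in which only some players are rational (Appendix~\ref{app:irrational}).
\end{itemize}
We do not claim that the constant $2$ is optimal.

\subsection{Related work}
The model is due to Edelman et al.~\cite{EOS} and Varian \cite{Varian}. Paes Leme and Tardos \cite{PLT} proved the first Bayesian bound, $8$, for independent valuations. Lucier and Paes Leme \cite{LPL} obtained $3.16$ for independent valuations and $4$ for correlated ones. Caragiannis et al.~\cite{CKKK} obtained $3.037$, and these lines of work were merged and strengthened in \cite{CKKKLPT}. Its constant $2.927$ is the best earlier one that we know of, and is the one quoted in the recent paper \cite{DLPST}.

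Our argument belongs to the smoothness framework of Roughgarden \cite{Roughgarden}. From \cite{LPL,CKKKLPT} we take the idea of handling correlation through a randomly shaded bid that depends only on the player's own valuation. From \cite{CKKKLPT} we also take the idea of counting payments towards welfare. An inequality of the shape of Lemma~\ref{lem:smooth} is what Syrgkanis and Tardos \cite{ST} call $(1/2,1)$-smoothness of a mechanism, here restricted to profiles without overbidding. The passage from such an inequality to equilibria is standard \cite{RST}. Comparing threshold bids with revenue is the theme of Hartline et al.~\cite{HHT}.

Two further ingredients are known. Uniformly random deviations were used for all-pay auctions in \cite{ST}, and for a position auction by Feige et al.~\cite{FFIILS}. Writing a position auction as a combination of auctions with identical slots is also standard; see, for example, Balseiro et al.~\cite{BDMMZ} and D\"utting et al.~\cite{DLPST}. The latter prove a bound of $2$ for GSP with value-maximizing autobidders, who bid at least their valuations, so their result concerns a different game. What we add is the extra deviator, together with the payment estimate of Claim~\ref{claim:one} that offsets her. A recent preprint of Kroll et al.~\cite{KST} gives welfare guarantees for auctions with budgets. Its full text was not available to us, and we have not compared its results with ours.

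\section{Model and Equilibrium Concepts}

There are $n$ players and $n$ slots, with click-through-rates $\alpha_1\ge\dots\ge\alpha_n\ge 0$. Player $i$ has a valuation $v_i\ge0$ per click and a quality factor $\gamma_i\ge0$, and submits a bid $b_i\ge0$. Her \emph{effective value} is $w_i=\gamma_iv_i$ and her \emph{effective bid} is $\gamma_ib_i$.

GSP ranks the players by effective bid, with any rule for ties. Let $\pi(j)$ be the player ranked $j$th and let $c_j$ be her effective bid, so that $c_1\ge\dots\ge c_n\ge c_{n+1}:=0$. Player $\pi(j)$ takes slot $j$, receives value $\alpha_jw_{\pi(j)}$, and pays $\alpha_jc_{j+1}$ in total. Her utility $u_{\pi(j)}(\bids,\gamma)$ is the difference of the two. The revenue and the social welfare are
\[
\Rev=\sum_j\alpha_jc_{j+1},\qquad
\SW=\sum_j\alpha_jw_{\pi(j)}=\sum_iu_i(\bids,\gamma)+\Rev .
\]
The optimal welfare $\OPT$ is obtained by ranking the players by effective value.

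\subsection{Bayesian setting}
The profiles $\vals$ and $\gamma$ are random. Player $i$ observes a signal $s_i$ that determines $v_i$, and chooses her bid as a possibly randomized function of $s_i$. In the basic model $s_i=v_i$, and richer signals describe asymmetric information. The joint distribution of the signals and the quality factors is arbitrary. The strategies form a \emph{Bayes-Nash equilibrium} if, for every player $i$, signal $s_i$, and bid $b_i'$,
\begin{equation}\label{eq:bne}
\E[u_i(\bids,\gamma)\mid s_i]\ \ge\ \E[u_i(b_i',\bids_{-i},\gamma)\mid s_i].
\end{equation}
The \emph{price of anarchy} is the supremum of $\E[\OPT]/\E[\SW]$ over all instances and equilibria.

\subsection{No overbidding}
As in \cite{CKKKLPT}, we consider only outcomes in which $b_i\le v_i$ for every player. Without this assumption, even the single-item second price auction has unbounded price of anarchy. Since $c_{j+1}\le c_j$, a player who bids at most her valuation has nonnegative utility whatever the others do.

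\section{Uniform Deviations and the Price of Anarchy with Uncertainty}\label{sec:main}

\begin{theorem}\label{thm:main}
For all click-through-rates and all joint distributions of valuations, signals, and quality factors, every Bayes-Nash equilibrium of GSP without overbidding satisfies
\[
\E[\SW]\ \ge\ \tfrac12\,\E[\OPT].
\]
\end{theorem}

\paragraph{From a pointwise inequality to equilibria.}
For fixed $\vals$, $\gamma$, and $\bids$, let
\[
D_i=\int_0^1u_i(yv_i,\bids_{-i},\gamma)\,dy\ \ge\ 0
\]
be the expected utility of player $i$ when she alone switches to a uniformly random bid in $[0,v_i]$.

\begin{lemma}\label{lem:smooth}
For all $\vals$, $\gamma$, and $\bids$ without overbidding, $\ \sum_iD_i+\Rev\ge\frac12\OPT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply \eqref{eq:bne} with $b_i'=yv_i$, and average over $y\in[0,1]$ and over $s_i$. This gives $\E[u_i(\bids,\gamma)]\ge\E[D_i]$. By Lemma~\ref{lem:smooth},
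\[
\E[\SW]=\E\Big[\sum_iu_i(\bids,\gamma)+\Rev\Big]\ \ge\ \E\Big[\sum_iD_i+\Rev\Big]\ \ge\ \tfrac12\,\E[\OPT].\qedhere
\]
\end{proof}

\paragraph{GSP with identical slots.}
It remains to prove the lemma. Fix $\vals$, $\gamma$, and $\bids$. Rankings by effective bid or by effective value do not involve $\alpha$, so $D_i$, $\Rev$, and $\OPT$ are linear in $\alpha$. Moreover, $\alpha$ is a nonnegative combination of the vectors $(1,\dots,1,0,\dots,0)$: the one with $k$ ones has coefficient $\alpha_k-\alpha_{k+1}$, where $\alpha_{n+1}=0$. We may therefore assume that
\[
\alpha_1=\dots=\alpha_k=1,\qquad \alpha_{k+1}=\dots=\alpha_n=0
\]
for some $1\le k\le n$. We say that the players in the first $k$ slots \emph{win}. Let $t_i$ be the $k$th highest effective bid among the players other than $i$, with $t_i=0$ if $k=n$.

\begin{claim}\label{claim:one}
For every player $i$, $\ \displaystyle D_i\ \ge\ w_i-t_i-\frac{k}{k+1}\cdot\frac{w_i}{2}$.
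\end{claim}

\begin{proof}
The case $w_i=0$ follows from $D_i\ge0$. Otherwise the deviating effective bid $x$ is uniform on $[0,w_i]$, and it ties with another bid with probability zero. The player wins when $x>t_i$, which has probability at least $1-t_i/w_i$. So the expected value she receives is at least $w_i-t_i$.

The $k$ highest competing effective bids (all of them, if $k=n$) cut $[0,w_i]$ into at most $k+1$ intervals. Her payment $p(x)$ is the left endpoint of the interval containing $x$. Indeed, for $x<t_i$ she loses and that endpoint is $0$, while for $x>t_i$ she pays the next effective bid below $x$. The lengths $\ell_r$ of the intervals add up to $w_i$, so by the Cauchy--Schwarz inequality
\[
\E[x-p(x)]=\frac1{w_i}\sum_r\frac{\ell_r^2}{2}\ \ge\ \frac{1}{k+1}\cdot\frac{w_i}{2}.
\]
Since $\E[x]=w_i/2$, her expected payment is at most $\frac{k}{k+1}\cdot\frac{w_i}{2}$.
\end{proof}

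\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $O$ consist of $k$ players with the highest effective values, so that $\OPT=\sum_{i\in O}w_i$. We sum Claim~\ref{claim:one} over the set
\[
S=O\cup\{\pi(k)\}.
\]
Every player has $t_i\le c_k$. The lowest winner has $t_{\pi(k)}=c_{k+1}$, and also $w_{\pi(k)}\ge c_k$ because she does not overbid. Finally, $\Rev=c_2+\dots+c_{k+1}\ge(k-1)c_k+c_{k+1}$. Using these facts in turn,
\begin{align}
\sum_{i\in S}(w_i-t_i)
&\ \ge\ \sum_{i\in S}(w_i-c_k)+c_k-c_{k+1}\notag\\
&\ \ge\ \sum_{i\in O}(w_i-c_k)+c_k-c_{k+1}
\ \ge\ \OPT-\Rev.\label{eq:cover}
\end{align}
A player outside $O$ has effective value at most $\OPT/k$, so $\sum_{i\in S}w_i\le\frac{k+1}{k}\OPT$. As all $D_i$ are nonnegative, we conclude that
\[
\sum_iD_i\ \ge\ \sum_{i\in S}(w_i-t_i)-\frac{k}{2(k+1)}\sum_{i\in S}w_i\ \ge\ \OPT-\Rev-\tfrac12\OPT.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

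\section{Learning Outcomes}\label{sec:learning}

The equilibrium condition was used only to obtain $\E[u_i(\bids,\gamma)]\ge\E[D_i]$. This inequality also holds at every coarse correlated equilibrium, Bayesian or not, so the bound of $2$ applies to these as well.

For repeated play, let $(\vals^\tau,\gamma^\tau,\bids^\tau)$, $\tau=1,\dots,T$, be any sequence of rounds without overbidding. Write $\SW^\tau$ and $\OPT^\tau$ for the actual and the optimal welfare in round $\tau$. The regret of player $i$ with respect to proportional shading is
\[
R_i=\sup_{y\in[0,1]}\ \sum_{\tau=1}^T\Big(u_i(yv_i^\tau,\bids_{-i}^\tau,\gamma^\tau)-u_i(\bids^\tau,\gamma^\tau)\Big).
\]

\begin{theorem}
Every such sequence satisfies $\ \sum_\tau\SW^\tau\ge\frac12\sum_\tau\OPT^\tau-\sum_iR_i$.
\end{theorem}

\begin{proof}
An average over $y$ is at most the supremum, so $\sum_\tau u_i(\bids^\tau,\gamma^\tau)\ge\sum_\tau D_i^\tau-R_i$. Sum over the players, add the revenue of all rounds, and apply Lemma~\ref{lem:smooth} to each round.
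\end{proof}

For a given $y$, the rule $v_i\mapsto yv_i$ prescribes one fixed bid for each valuation. Hence $R_i$ is at most the external regret against the best bid in hindsight for each valuation. When that regret is $o(T)$, the long-run average welfare is at least half of the average optimum. Thus the price of total anarchy \cite{BHLR} of GSP is at most $2$, both under full information and under uncertainty.

\appendix
\section{Players with Limited Rationality}\label{app:irrational}

Two relaxations of rationality are considered in \cite{CKKKLPT}, and we treat them together. Let $N$ be a set of players and let $0\le\epsilon<1$. Suppose that every player in $N$ satisfies \eqref{eq:bne} with its right-hand side multiplied by $1-\epsilon$. Of the other players we assume only that they do not overbid. Let $\OPT_N$ be the optimal welfare that the players in $N$ could achieve on their own.

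\begin{theorem}
If no player overbids, then under these assumptions $\ \E[\SW]\ge\frac{1-\epsilon}{2}\,\E[\OPT_N]$.
\end{theorem}

\begin{proof}
For $i\notin N$, redefine $D_i$ to be the actual utility $u_i(\bids,\gamma)$, which is nonnegative and linear in $\alpha$. Then $\E[u_i(\bids,\gamma)]\ge(1-\epsilon)\E[D_i]$ for every player. As in Section~\ref{sec:main}, it suffices to prove $\sum_iD_i+\Rev\ge\frac12\OPT_N$ for $k$ identical slots.

Let $O$ consist of the $\min\{k,|N|\}$ members of $N$ with the highest effective values, and let $S=O\cup\{\pi(k)\}$. Since $|O|\le k$, the chain \eqref{eq:cover} holds with $\OPT_N$ in place of $\OPT$. If $\pi(k)\in N\setminus O$, then $|O|=k$ and $w_{\pi(k)}\le\OPT_N/k$. So in all cases $\sum_{i\in S\cap N}w_i\le\frac{k+1}{k}\OPT_N$. Claim~\ref{claim:one} applies to the players in $S\cap N$. The only possible member of $S\setminus N$ is $\pi(k)$, and in that case $D_{\pi(k)}=w_{\pi(k)}-t_{\pi(k)}$. Therefore
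\[
\sum_iD_i\ \ge\ \sum_{i\in S}(w_i-t_i)-\frac{k}{2(k+1)}\sum_{i\in S\cap N}w_i\ \ge\ \tfrac12\OPT_N-\Rev.\qedhere
\]
\end{proof}

\end{document}
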